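\documentclass[english,onecolumn]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\erf}{\mathrm{erf}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{A Short Proof of the Pairwise Near-maximality\\ of the Dyadic Grand Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dyadic grand coupling of Li and Anantharam runs one-dimensional Brownian motions from all starting points at once. Every pair meets within a multiplicative factor $2e^{2}$ of the optimal time in distribution, and the factor tends to $1$ for short and long times. In this paper, we give a short proof of this result, including the exact distribution of the coupling time, and reduce the factor to $4$. The proof rests on one identity, which expresses the Gaussian density as a mixture of uniform densities on random intervals. Summing the identity over a lattice gives the exact distribution, evaluating it at $0$ gives the sharp tail bound, and integrating it gives the factor $4$.
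\end{abstract}

\section{Introduction}

A coupling of two stochastic processes is maximal if, for every $s$, no other coupling makes them more likely to agree from time $s$ onwards. Such couplings go back to Griffeath \cite{griffeath}, Pitman \cite{pitman} and Goldstein \cite{goldstein}. For two Brownian motions, the reflection coupling is maximal; see Lindvall and Rogers \cite{lindvall} and Hsu and Sturm \cite{hsu}. With more than two marginals, one generally has to settle for pairs that are only nearly optimal, as in the work of Angel and Spinka \cite{angel}.

Write $\BM(\alpha)$ for the law of standard Brownian motion started at $\alpha\in\mathbb{R}$. A grand coupling is a family $\{\{X_{\alpha,t}\}_{t\ge0}\}_{\alpha\in\mathbb{R}}$ with $\{X_{\alpha,t}\}_{t}\sim\BM(\alpha)$ for each $\alpha$. For $\alpha<\beta$, let
\[
\Upsilon_{\alpha,\beta}:=\inf\big\{s\ge0:\,X_{\gamma,t}=X_{\alpha,t}\text{ for all }\gamma\in[\alpha,\beta],\ t\ge s\big\},
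\]
and let $\hat{\Upsilon}_{\alpha,\beta}$ be the meeting time of the reflection coupling of $\BM(\alpha)$ and $\BM(\beta)$. For the coalescing Brownian motions of Arratia \cite{arratia}, $\Upsilon_{\alpha,\beta}$ has the law of $2\hat{\Upsilon}_{\alpha,\beta}$, so a factor $2$ is lost at every time scale. Li and Anantharam \cite{li} introduced the \emph{dyadic grand coupling}, for which the loss disappears at both ends of the time axis. They computed the law of $\Upsilon_{\alpha,\beta}$, and deduced that
\begin{equation}
\hat{\Upsilon}_{\alpha,\beta}\preceq\Upsilon_{\alpha,\beta}\preceq r\left(\frac{\hat{\Upsilon}_{\alpha,\beta}}{|\alpha-\beta|^{2}}\right)\hat{\Upsilon}_{\alpha,\beta}\qquad\text{for all }\alpha<\beta,\label{eq:main}
\end{equation}
for a single function $r:\mathbb{R}_{>0}\to[1,2e^{2}]$ with limit $1$ at $0$ and at $\infty$. Here $Y\preceq Y'$ means that $\Prob(Y>t)\le\Prob(Y'>t)$ for all $t$. Their proof, the only one we know, establishes binary expansion identities by induction and imports the law of the maximum of a Bessel process. The tail bound then comes from differentiating a series of exponential integrals together with a subadditivity argument, and the factor $2e^{2}$ from Jensen's inequality and a case distinction.

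In this paper, we prove the same formula and the same bounds, with $4$ in place of $2e^{2}$, without these steps. The coupling is that of \cite{li}, described in terms of nested intervals. The new point is to use the Gaussian marginal as the input to the analysis. At time $s$, the classes of starting points that have coalesced are intervals of a common random length $L$, and the process started at $0$ is conditionally uniform on a random interval $I\ni0$ of that same length. Since its law is known to be $\mathrm{N}(0,s)$, we obtain
\[
\frac{1}{\sqrt{2\pi s}}e^{-x^{2}/(2s)}=\E\left[\frac{\mathbf{1}\{x\in I\}}{L}\right].
\]
Everything we need about $L$ can be read off from this identity.

Several of the ideas involved have a history. Coupling all translates of a Gaussian at one fixed time, by writing it as a mixture of uniform laws, is the layered multishift coupler of Wilson \cite[Section 2.4]{wilson}. Randomly shifted and dilated dyadic intervals are standard in harmonic analysis \cite{ntv,ptv}. The lattice sum in our proof is a version of the computation of separation distance by a sharp strong stationary time, here on a circle; see Diaconis and Fill \cite{diaconis}, and Fill and Lyzinski \cite{fill} for the link with Bessel processes.

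Section \ref{sec:dyadic} contains the whole proof of \eqref{eq:main}. In Section \ref{sec:nonexist}, we add a brief version of the argument in \cite{li} that exact pairwise maximality is impossible. Statement numbers in \cite{li} refer to its arXiv version.

\section{Dyadic Grand Coupling of Brownian Motion\label{sec:dyadic}}

Let $N$ be a standard Gaussian variable with density $\varphi$, and let $\varphi_{s}(x):=\varphi(x/\sqrt{s})/\sqrt{s}$. Given $\alpha<\beta$ and $s>0$, we always write $d:=\beta-\alpha$ and $\psi:=d/\sqrt{s}$. The reflection coupling meets when the paths reach $m:=(\alpha+\beta)/2$, so the reflection principle gives
\begin{equation}
\Prob(\hat{\Upsilon}_{\alpha,\beta}>s)=\hat{h}(\psi):=\Prob(|N|\le\psi/2)=\erf\left(\frac{\psi}{2\sqrt{2}}\right).\label{eq:reflect}
\end{equation}
No coupling does better, because
\begin{equation}
\Prob(X_{\alpha,s}\neq X_{\beta,s})\ge\Prob(X_{\alpha,s}<m\le X_{\beta,s})\ge\Prob(X_{\alpha,s}<m)-\Prob(X_{\beta,s}<m)=\hat{h}(\psi).\label{eq:lower}
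\end{equation}

In the dyadic grand coupling, each process travels from the center of a dyadic interval to the center of its parent, then to the center of the next parent, and so on. All the processes use the same Brownian piece for each leg, up to sign.

\begin{defn}[Dyadic grand coupling \cite{li}]\label{def:dyadic}
Fix $\theta\in[0,1]$, and let $\ell_{j}:=2^{j+\theta}$ for $j\in\mathbb{Z}$. We use two independent ingredients.

\emph{Cells.} Let $W_{j}$, $j\in\mathbb{Z}$, be i.i.d.\ uniform signs. Then $S_{j}:=\sum_{k<j}W_{k}\ell_{k}/2$ is uniform on $[-\ell_{j}/2,\ell_{j}/2]$. The \emph{$j$-cells} are the intervals $[c-\ell_{j}/2,\,c+\ell_{j}/2)$ with center $c\in S_{j}+\ell_{j}\mathbb{Z}$. Every second endpoint of the $j$-cells, starting from $S_{j+1}=S_{j}+W_{j}\ell_{j}/2$, is the center of a $(j+1)$-cell. Hence the $j$-cells are the halves of the $(j+1)$-cells. If $c_{j}(\alpha)=S_{j}+n\ell_{j}$ is the center of the $j$-cell containing $\alpha$, then
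\begin{equation}
c_{j+1}(\alpha)=c_{j}(\alpha)+G_{j}(\alpha)\ell_{j}/2,\qquad G_{j}(\alpha):=(-1)^{n}W_{j}.\label{eq:step}
\end{equation}

\emph{Pieces.} Independently for each $j$, run a $\BM(0)$ until the first time $\tau_{j}$ at which it reaches $\pm\ell_{j}/2$, and multiply it by the sign of its final value. Call the result $\{R_{j}(u)\}_{0\le u\le\tau_{j}}$, and let $T_{j}:=\sum_{k<j}\tau_{k}$. The variables $\tau_{j}/\ell_{j}^{2}$ are i.i.d.\ and positive with mean $1/4$. Thus, almost surely, the $T_{j}$ are finite and increase from $0$ to $\infty$ as $j$ runs through $\mathbb{Z}$.

Set $X_{\alpha,0}:=\alpha$ and
\begin{equation}
X_{\alpha,t}:=c_{j}(\alpha)+G_{j}(\alpha)R_{j}(t-T_{j})\qquad\text{for }T_{j}\le t<T_{j+1}.\label{eq:def}
\end{equation}
The dyadic grand coupling is obtained by first drawing $\Theta\sim\mathrm{Unif}[0,1]$ and then taking $\theta=\Theta$. We write $\Prob_{\theta}$ and $\E_{\theta}$ when $\theta$ is held fixed.
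\end{defn}

Appendix \ref{sec:same} matches this description with the formulas in \cite{li}.

Let us verify the marginals, for fixed $\theta$. During $[T_{j},T_{j+1})$, the path $X_{\alpha,\cdot}$ stays in the $j$-cell of $\alpha$, so it is continuous at $0$. By \eqref{eq:step}, it is continuous at each $T_{j}$. The integer $n$ in \eqref{eq:step} depends only on $\{W_{k}\}_{k<j}$, so $G_{j}(\alpha)$, $j\in\mathbb{Z}$, are i.i.d.\ uniform signs. Hence the paths $G_{j}(\alpha)R_{j}$ are independent, and by symmetry each is a $\BM(0)$ stopped at $\pm\ell_{j}/2$. By the strong Markov property, their concatenation from index $j$ onwards, which is $\{X_{\alpha,T_{j}+t}-c_{j}(\alpha)\}_{t\ge0}$, has law $\BM(0)$. As $j\to-\infty$, it converges pointwise to $\{X_{\alpha,t}-\alpha\}_{t\ge0}$. Therefore $\{X_{\alpha,t}\}_{t}\sim\BM(\alpha)$.

The main result is the following formula \cite[Theorem 2]{li}.

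\begin{thm}\label{thm:main}
Let $\alpha<\beta$ and $s>0$. Under the dyadic grand coupling, the events
\begin{equation}
\begin{gathered}
\{\Upsilon_{\alpha,\beta}>s\},\qquad\{X_{\alpha,t}\neq X_{\beta,t}\text{ for some }t\ge s\},\\
\{X_{\gamma_{1},t}\neq X_{\gamma_{2},t}\text{ for some }\gamma_{1},\gamma_{2}\in[\alpha,\beta],\ t\ge s\}
\end{gathered}
\label{eq:events}
\end{equation}
coincide, and their probability is
\[
h(\psi):=\int_{\psi/2}^{\infty}\left(\sum_{k=1}^{\infty}2(-1)^{k+1}e^{-k^{2}\pi^{2}/(2\zeta^{2})}\right)\frac{\min\{\zeta,\psi\}-\psi/2}{\zeta^{2}\ln2}\,\dd\zeta.
\]
\end{thm}

The next statement contains \cite[Corollary 3]{li}, and strengthens its second and third parts. For a random variable $Y$, let $F_{Y}$ be its distribution function and $F_{Y}^{-1}(p):=\inf\{t:F_{Y}(t)\ge p\}$.

\begin{cor}\label{cor:bounds}
Fix $\alpha<\beta$, and let $\rho(p):=F_{\Upsilon_{\alpha,\beta}}^{-1}(p)/F_{\hat{\Upsilon}_{\alpha,\beta}}^{-1}(p)$ for $0<p<1$.
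\begin{enumerate}
\item For all $\psi>0$, we have $h(\psi)\le\psi/\sqrt{2\pi}$. Consequently,
\[
\lim_{s\to\infty}\frac{\Prob(\Upsilon_{\alpha,\beta}>s)}{\Prob(\hat{\Upsilon}_{\alpha,\beta}>s)}=1\qquad\text{and}\qquad\lim_{p\to1}\rho(p)=1.
\]
\item For $\psi\ge2$ and $1<\delta\le2$, we have
\begin{equation}
1-h(\psi)\ge\frac{\delta^{2}\psi^{2}}{2}\,g(\delta)\big(1-\hat{h}(\delta\psi)\big),\qquad g(\delta):=\frac{\ln\delta+\delta^{-1}-1}{\ln2}>0.\label{eq:head}
\end{equation}
In particular, $h(\psi)\le1-\big(1-\hat{h}(\psi+8/\psi)^{3}\big)g(1+8/\psi^{2})$ for $\psi\ge2\sqrt{2}$, and $\lim_{p\to0}\rho(p)=1$.
\item For all $\psi>0$, we have $\hat{h}(\psi)\le h(\psi)\le\hat{h}(2\psi)=\erf(\psi/\sqrt{2})$. Consequently, $\hat{\Upsilon}_{\alpha,\beta}\preceq\Upsilon_{\alpha,\beta}\preceq4\hat{\Upsilon}_{\alpha,\beta}$ and $1\le\rho\le4$.
\end{enumerate}
\end{cor}

To obtain \eqref{eq:main}, note that by \eqref{eq:reflect} and Theorem \ref{thm:main}, the laws of $\hat{\Upsilon}_{\alpha,\beta}/d^{2}$ and $\Upsilon_{\alpha,\beta}/d^{2}$, and hence $\rho$, do not depend on $\alpha,\beta$. As in \cite{li}, take $r(t):=\rho(F_{\hat{\Upsilon}_{0,1}}(t))$. This function has values in $[1,4]$ and tends to $1$ at $0$ and at $\infty$. The rightmost variable in \eqref{eq:main} is then $F_{\Upsilon_{\alpha,\beta}}^{-1}(F_{\hat{\Upsilon}_{\alpha,\beta}}(\hat{\Upsilon}_{\alpha,\beta}))$, which has the law of $\Upsilon_{\alpha,\beta}$.

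Both results follow from one lemma.

\begin{lem}\label{lem:key}
Fix $\theta$ and $s>0$. There is a random half-open interval $I$, with $0$ in its interior and with length $L\in\{\ell_{j}:j\in\mathbb{Z}\}$, such that
\begin{align}
\Prob_{\theta}(\Upsilon_{\alpha,\beta}>s) & =\E_{\theta}\big[\min\{1,d/L\}\big] & & \text{for all }\alpha<\beta,\label{eq:fail}\\
\varphi_{s}(x) & =\E_{\theta}\big[\mathbf{1}\{x\in I\}/L\big] & & \text{for all }x\in\mathbb{R}.\label{eq:mix}
\end{align}
Moreover, the events in \eqref{eq:events} coincide.
\end{lem}

\begin{proof}
Define $J$ by $T_{J}\le s<T_{J+1}$, and let $L:=\ell_{J}$. The index $J$ depends only on the pieces, so it is independent of the signs $W_{j}$.

Two points of the same $J$-cell share a $j$-cell for every $j\ge J$, so their paths agree from time $T_{J}$ on. Paths from different $J$-cells stay in those cells throughout $[T_{J},T_{J+1})$. Hence each event in \eqref{eq:events} says that $\alpha$ and $\beta$ lie in different $J$-cells. Given $J$, the endpoints of these cells form a uniformly shifted lattice of spacing $L$, which proves \eqref{eq:fail}.

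Almost surely, $c_{j}(0)=S_{j}$ and $G_{j}(0)=W_{j}$ for all $j$. Thus
\[
X_{0,s}=S_{J}+D,\qquad D:=W_{J}R_{J}(s-T_{J}),\qquad|D|<L/2.
\]
Each $S_{j}$ is independent of $W_{j}$ and the pieces. So, given $(J,D)$, the variable $X_{0,s}$ is uniform on $I:=[D-L/2,\,D+L/2)$, an interval with $0$ in its interior. The right-hand side $f(x)$ of \eqref{eq:mix} is therefore a density of $X_{0,s}\sim\mathrm{N}(0,s)$, and $f=\varphi_{s}$ almost everywhere. Since $0\in I$, the function $f$ is monotone on each side of $0$. As $\varphi_{s}$ is continuous, this forces $f(x)=\varphi_{s}(x)$ for every $x\neq0$. The case $x=0$ follows by monotone convergence as $x\downarrow0$.
\end{proof}

For Theorem \ref{thm:main}, we sum \eqref{eq:mix} over a lattice.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\theta$, and let $a$ be one of the lengths $\ell_{j}$. If $L\le a$, then $I\subseteq(-a,a)$ contains no odd multiple of $a$. If $L>a$, then $L$ is a multiple of $2a$, and $I$ contains exactly $L/(2a)$ odd multiples of $a$. Summing \eqref{eq:mix} over these multiples gives
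\begin{equation}
\Prob_{\theta}(L>a)=Q(a/\sqrt{s}),\qquad Q(\zeta):=2\zeta\sum_{n\in\mathbb{Z}}\varphi\big((2n+1)\zeta\big)=\sum_{k\in\mathbb{Z}}(-1)^{k}e^{-k^{2}\pi^{2}/(2\zeta^{2})},\label{eq:Q}
\end{equation}
where the last equality is the Poisson summation formula.

Now let $U\sim\mathrm{Unif}(0,1)$ be independent of everything else, and let $A$ be the largest of the numbers $2^{j+\Theta}$ that is less than $d/U$. By \eqref{eq:fail}, and then by \eqref{eq:Q} applied conditionally on $(\Theta,U)$,
\begin{equation}
\Prob(\Upsilon_{\alpha,\beta}\le s)=\Prob(L\ge d/U)=\Prob(L>A)=\E[Q(Z)],\qquad Z:=A/\sqrt{s}.\label{eq:EQ}
\end{equation}
Given $U$, the variable $\log_{2}(d/U)-\log_{2}A$ is uniform on $(0,1]$, because $\Theta$ is uniform. Hence $Z=V/U$, where $V$ is independent of $U$ and has density $1/(v\ln2)$ on $[\psi/2,\psi]$. Since $v/U$ has density $v/\zeta^{2}$ on $\zeta>v$, the density of $Z$ is
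\begin{equation}
\int_{\psi/2}^{\min\{\zeta,\psi\}}\frac{v}{\zeta^{2}}\cdot\frac{\dd v}{v\ln2}=\frac{\min\{\zeta,\psi\}-\psi/2}{\zeta^{2}\ln2},\qquad\zeta>\psi/2.\label{eq:Z}
\end{equation}
Thus $\Prob(\Upsilon_{\alpha,\beta}>s)=\E[1-Q(Z)]=h(\psi)$.
\end{proof}

For Corollary \ref{cor:bounds}, we also evaluate and integrate \eqref{eq:mix}. Averaging over $\Theta$ allows us to drop the subscript $\theta$ in Lemma \ref{lem:key}.

\begin{proof}[Proof of Corollary \ref{cor:bounds}]
For part 1, take $x=0$ in \eqref{eq:mix}:
\[
h(\psi)\le d\,\E[1/L]=d\,\varphi_{s}(0)=\psi/\sqrt{2\pi}.
\]

For part 3, the lower bound is \eqref{eq:lower}. Since $0\in I$, the set $I\cap[-d,d]$ has length at least $\min\{L,d\}$. Integrating \eqref{eq:mix} over $[-d,d]$ therefore gives
\[
h(\psi)=\E\left[\frac{\min\{L,d\}}{L}\right]\le\int_{-d}^{d}\varphi_{s}(x)\,\dd x=\hat{h}(2\psi)=\Prob(4\hat{\Upsilon}_{\alpha,\beta}>s).
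\]

For part 2, let $\zeta:=\delta\psi/2$. The terms $n=0,-1$ in \eqref{eq:Q} give $Q(z)\ge4z\varphi(z)$, and $z\varphi(z)$ decreases on $[1,\infty)$. By \eqref{eq:Z}, we have $Z\ge\psi/2\ge1$ and $\Prob(Z\le\zeta)=g(\delta)$. Hence \eqref{eq:EQ} and the standard bound $\Prob(|N|>\zeta)\le2\varphi(\zeta)/\zeta$ yield
\[
1-h(\psi)\ge4\zeta\varphi(\zeta)g(\delta)\ge2\zeta^{2}g(\delta)\,\Prob(|N|>\zeta),
\]
which is \eqref{eq:head}. For $\psi\ge2\sqrt{2}$, take $\delta=1+8/\psi^{2}$, and use $\delta^{2}\psi^{2}/2\ge3$ and $3(1-x)\ge1-x^{3}$ on $[0,1]$.

It remains to take limits. We have $\hat{h}(\psi)\sim\psi/\sqrt{2\pi}$ as $\psi\to0$, so $h(\psi)/\hat{h}(\psi)\to1$. Fix $\delta\in(1,2]$. The inequality $h(\psi)\le\hat{h}(\delta\psi)$, that is,
\[
\Prob(\Upsilon_{\alpha,\beta}\le s)\ge\Prob(\delta^{2}\hat{\Upsilon}_{\alpha,\beta}\le s),
\]
holds for all small $\psi$ by the bound in part 1, and for all large $\psi$ by \eqref{eq:head}. At $s=\delta^{2}F_{\hat{\Upsilon}_{\alpha,\beta}}^{-1}(p)$, it says that $\rho(p)\le\delta^{2}$. So $1\le\rho(p)\le\delta^{2}$ for all $p$ close enough to $1$ or to $0$, and $\delta$ can be taken arbitrarily close to $1$.
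\end{proof}

\section{Nonexistence of a Pairwise Maximal Coupling\label{sec:nonexist}}

The following fact, which is not needed above, explains why some loss in \eqref{eq:main} is unavoidable. The choice of three starting points and the midpoint argument are from \cite[Theorem 5]{li}. We finish with path continuity in place of the estimates there, so we obtain the nonexistence statement but not the accompanying numerical lower bound on the gap.

\begin{thm}
No coupling of $\BM(-1)$, $\BM(0)$ and $\BM(1)$ is maximal for all three pairs.
\end{thm}

\begin{proof}
In such a coupling, equality holds throughout \eqref{eq:lower}. Thus, almost surely, for each rational $s>0$ and each pair $\alpha<\beta$, either $X_{\alpha,s}=X_{\beta,s}$ or $X_{\alpha,s}<(\alpha+\beta)/2\le X_{\beta,s}$. Suppose that $X_{-1,s}\neq X_{1,s}$. Then $X_{-1,s}<0\le X_{1,s}$. Also, $X_{0,s}$ differs from one of these two values, so $X_{-1,s}<-1/2$ or $X_{1,s}\ge1/2$. In both cases, $X_{1,s}-X_{-1,s}>1/2$.

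The continuous function $s\mapsto X_{1,s}-X_{-1,s}$ therefore starts at $2$ and never enters $(0,1/2)$, so it never vanishes. But maximality requires it to vanish at $s=1$ with probability $1-\hat{h}(2)>0$.
\end{proof}

\section{Conclusions and Discussion}

The law of the coupling time and its comparison with the reflection coupling both come from the mixture identity \eqref{eq:mix}. Lemma \ref{lem:key} has two further consequences. First, taking $s=1$ gives $h(\psi)=\E[\min\{1,\psi/L\}]$, so $h$ is concave, which recovers \cite[Appendix B]{li}. Second, the proofs of the bounds $\psi/\sqrt{2\pi}$ and $\hat{h}(2\psi)$ apply to each fixed $\theta$. The random dilation is used only for scale invariance and for the behavior at short times.

We do not claim that the factor $4$ is sharp, and the numerical evidence in \cite{li} points to about $1.5$. Nor do we address the conjecture in \cite{li} that $h$ is pointwise optimal among the failure probability bounds that depend only on $\psi$.

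\appendix

\section{Agreement of Definition \ref{def:dyadic} with the Original Definition\label{sec:same}}

In our notation, \cite[Definition 1]{li} takes a three-dimensional Bessel process $Y$ started at $0$ and independent of the $W_{j}$. Between the first hitting times of $\ell_{j}/2$ and $\ell_{j}$ by $Y$, it sets
\[
X_{\alpha,t}=\alpha+\sum_{k<j}G_{k}\ell_{k}/2+G_{j}\cdot(Y_{t}-\ell_{j}/2),
\]
where $G_{j}=W_{j}$ if $(\alpha-S_{j}+\ell_{j}/2)\bmod2\ell_{j}\in[0,\ell_{j})$, and $G_{j}=-W_{j}$ otherwise. This condition says that the integer $n$ in \eqref{eq:step} is even. Hence $G_{j}=G_{j}(\alpha)$, and the first two terms telescope to $c_{j}(\alpha)$.

It is classical \cite{williams} that a three-dimensional Bessel process started at $a>0$ and stopped at $2a$ has the law of $\BM(a)$ conditioned to hit $2a$ before $0$, and stopped there. By this fact and the strong Markov property, the segments of $Y-\ell_{j}/2$ between the above hitting times are independent and distributed as the $R_{j}$. The two definitions therefore give the same coupling.

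\end{document}
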